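\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}

\title{A short proof that deformed Dirac operators are $G$-Fredholm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hochs and Song showed that deformed Dirac operators have equivariant indices for proper actions, even when neither the group nor the orbit space is compact. In this paper, we deduce their theorem from one integration by parts on a compact set. The argument also shows that the function used to rescale the deformation only has to be large at infinity: no condition on its derivative is needed.
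\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

Consider a Lie group $G$ with finitely many connected components, which acts properly and isometrically on a complete Riemannian manifold $M$, and an equivariant Dirac operator $D$ on $M$. An equivariant map $\psi$ from $M$ to the Lie algebra $\kg$ of $G$ generates a vector field $v$ tangent to the orbits. For every nonnegative, invariant function $f$, one then has the \emph{deformed Dirac operator}
\[
D_{f\psi} = D - i f c(v),
\]
where $c$ is the Clifford action. If the zero set of $v$ is compact modulo $G$, and $f$ grows suitably, then this operator has an equivariant index. That was established in two stages.
\begin{enumerate}
\item For compact $G$, Braverman \cite{Braverman02} obtained an index in the completed representation ring of $G$. The deformation had been used earlier on compact manifolds by Tian and Zhang \cite{TZ98}.
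\item For general $G$, with maximal compact subgroup $K$, Hochs and Song \cite{HS1} showed that $D_{f\psi}$ is \emph{$G$-Fredholm}: it defines a class in $KK(C_0(G/K)\rtimes G, \C)$. This is the main result of their paper, Theorem 3.12. (We follow the numbering of the arXiv versions of \cite{HS1, HS2, LRS}.)
\end{enumerate}

For compact groups there are short proofs, see Subsection 3.2 of \cite{HS2} and Subsection 2.1 of \cite{LRS}. They restrict $D_{f\psi}^2$ to an isotypical component, and bound it below by a Schr\"odinger operator with discrete spectrum. So they rely on the Peter--Weyl theorem.

For noncompact groups, the only proof we know of is the one in Sections 4 and 5 of \cite{HS1}. There $M$ is written as $G\times_K N$, and $D$ is split into parts along $G/K$ and along $N$. Pieces of $M$ are completed by attaching cylinders. The resolvent of $D_{f\psi}^2$ is compared with its analogue on each completion, and the latter with the resolvent of an operator along $N$. This leaves five error terms, in whose estimates the dependence on the element of the crossed product has to be tracked.

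\subsection*{The main result}

We give a proof of Hochs and Song's theorem that needs none of these constructions. It rests on two observations.

The first is that one does not have to square $D_{f\psi}$. For a cutoff function $\theta \in C^{\infty}_c(M)$, the anticommutator of $D_{f\psi}$ with $-ic(\theta v)$ equals $2f\theta |v|^2$ plus an operator that \emph{does not depend on $f$}, and that is bounded after smoothing along the orbits. This gives our only estimate, Lemma \ref{lem resolvent}.

The second is that no control over the constant in this estimate is required. The crossed product is separable, and $f$ only matters near infinity. So on each piece of $M$, it is enough to consider finitely many elements of the crossed product.

The outcome, Theorem \ref{thm main}, is somewhat stronger than Theorem 3.12 in \cite{HS1}. The admissibility condition $f^2/(|df|+f+1) \geq \rho$ used there is relaxed to $f \geq \rho$. The facts from elliptic theory that we quote are essential self-adjointness of Dirac operators on complete manifolds, and local compactness of their resolvents.

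\subsection*{Relation to earlier work}

Several ingredients are known. The formula for the anticommutator of $D$ and $c(v)$ is used in \cite{Braverman02, HS1, TZ98}. From \cite{HS1} we take the use of convolution over $G$ to absorb derivatives along orbits, and the plan of summing compact operators with norms of order $2^{-j}$ over an invariant partition of unity. The compactly supported form of the convolution argument is the Key Lemma of Loizides, Rodsphon and Song \cite{LRS}, who build on work by Kasparov \cite{Kasparov16}, and note that this lemma holds for proper actions. We reprove it below.

The quadratic form that we estimate is of the type that occurs in Kucerovsky's positivity condition \cite{Kucerovsky97} and its local versions, see \cite{vdD}. There it serves to recognise a given cycle as a Kasparov product, whereas we use it to show that an operator defines a cycle. The integral formula for commutators goes back to Baaj and Julg \cite{BJ83}. That it tolerates a fractional loss of decay is familiar from higher order Kasparov modules, see e.g.\ \cite{GMR}.

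\subsection*{Overview}

Section \ref{sec prelim} contains notation and standard facts. In Section \ref{sec result}, we state the theorem and reduce it to a local statement, Proposition \ref{prop local}. That proposition is proved in Section \ref{sec local}.

\section{Preliminaries} \label{sec prelim}

Throughout, $G$, $K$ and $M$ are as in the introduction, and $dg$ is a left Haar measure on $G$. We identify $T^*M$ with $TM$. Pointwise norms are denoted by $|\cdot|$, and $L^2$-norms and operator norms by $\|\cdot\|$.

\subsection{Dirac operators} \label{sec Dirac}

Let $\cE \to M$ be a $\mathbb{Z}_2$-graded, $G$-equivariant, Hermitian Clifford module. So $TM$ acts equivariantly on $\cE$ by odd, skew-adjoint endomorphisms $c(w)$, with $c(w)^2 = -|w|^2$. Let $\nabla^{\cE}$ be an even, $G$-invariant, Hermitian connection such that $[\nabla^{\cE}_w, c(w')] = c(\nabla^{TM}_w w')$, for the Levi-Civita connection $\nabla^{TM}$. In a local orthonormal frame $\{w_l\}$ of $TM$, the Dirac operator is
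\[
D = \sum_l c(w_l)\nabla^{\cE}_{w_l}.
\]

Let $A$ be the sum of $D$ and a smooth, self-adjoint endomorphism of $\cE$, which may be unbounded. We use two standard facts, see Proposition 10.2.11 and Sections 10.4 and 10.5 in \cite{HR00}.
\begin{enumerate}
\item[(a)] The operator $A$ is essentially self-adjoint on $\Gamma^{\infty}_c(\cE)$. Equivalently, for real $\mu \neq 0$, the space $(A+i\mu)\Gamma^{\infty}_c(\cE)$ is dense in $L^2(\cE)$. We also write $A$ for the closure.
\item[(b)] For real $\mu \neq 0$, and every smooth, compactly supported endomorphism $a$ of $\cE$, the operator $a(A+i\mu)^{-1}$ is compact.
\end{enumerate}
Set
\[
F := A(A^2+1)^{-1/2}, \qquad R_{\pm}(\lambda) := \bigl(A \pm i\sqrt{1+\lambda^2}\bigr)^{-1} \quad (\lambda \geq 0).
\]
Then $\|R_{\pm}(\lambda)\| \leq (1+\lambda^2)^{-1/2}$, and $1-F^2 = R_+(0)R_-(0)$. The next lemma is well known.

\begin{lemma} \label{lem compact}
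For all $\varphi \in C^{\infty}_c(M)$, the operators $\varphi(1-F^2)$ and $[F, \varphi]$ are compact, and we have the norm-convergent integral
\begin{equation} \label{eq comm}
[F, \varphi] = -\frac{1}{\pi} \sum_{\pm} \int_0^{\infty} R_{\pm}(\lambda)\, c(d\varphi)\, R_{\pm}(\lambda)\, d\lambda.
\end{equation}
\end{lemma}
\begin{proof}
The first operator is compact by (b). By the spectral theorem,
\[
\frac{1}{\pi}\int_0^T \bigl(R_+(\lambda) + R_-(\lambda)\bigr)\, d\lambda = F \cdot \frac{2}{\pi} \arctan\bigl(T(A^2+1)^{-1/2}\bigr),
\]
which tends strongly to $F$ as $T \to \infty$. Since $[A, \varphi] = c(d\varphi)$ on the core $\Gamma^{\infty}_c(\cE)$, the function $\varphi$ preserves the domain of $A$, and
\[
[R_{\pm}(\lambda), \varphi] = -R_{\pm}(\lambda)\, c(d\varphi)\, R_{\pm}(\lambda).
\]
This operator is compact by (b), is norm-continuous in $\lambda$, and has norm at most $\|c(d\varphi)\|/(1+\lambda^2)$. Integration over $\lambda$ gives the remaining claims.
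\end{proof}

\subsection{Proper actions} \label{sec proper}

The group acts unitarily on $L^2(\cE)$ by $(g\cdot s)(m) = g(s(g^{-1}m))$. For $e \in C^{\infty}_c(G)$, set
\[
\pi_G(e)s := \int_G e(g)\, g\cdot s\, dg.
\]
This operator is bounded, preserves $\Gamma^{\infty}_c(\cE)$, and commutes with equivariant operators. For $X \in \kg$, write $\calL_X s$, $X^M_m$ and $(L_Xe)(g)$ for the derivatives at $t=0$ of $\exp(tX)\cdot s$, $\exp(-tX)m$ and $e(\exp(-tX)g)$, respectively. By the Leibniz rule, $\nabla^{\cE}_{X^M} - \calL_X$ is an endomorphism of $\cE$. By left invariance of $dg$,
\begin{equation} \label{eq smoothing}
\calL_X \pi_G(e) = \pi_G(L_Xe) \quad \text{on $\Gamma^{\infty}_c(\cE)$.}
\end{equation}

A subset of $M$ is \emph{cocompact} if its image in $M/G$ is compact. We fix a partition of unity $\{\chi_j\}_{j=1}^{\infty}$ by nonnegative functions in $C^{\infty}(M)^G$, some of which may be zero, such that the sets $Y_j := \supp \chi_j$ are cocompact, and every cocompact set meets only finitely many of them. (Since $M/G$ is locally compact, Hausdorff and $\sigma$-compact, there are nonnegative $\xi_j \in C^{\infty}_c(M)$ such that the images of the sets $\{\xi_j > 0\}$ form a locally finite cover of $M/G$. Divide the functions $m \mapsto \int_G \xi_j(g^{-1}m)\, dg$ by their sum.)

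\section{The main result} \label{sec result}

\subsection{$G$-Fredholm operators}

Let $p\colon M \to G/K$ be a smooth, equivariant map; such maps exist by \cite{Abels}. The action by $G$ and multiplication by the functions $p^*h$, for $h \in C_0(G/K)$, define a representation $\pi^p$ of $C_0(G/K)\rtimes G$ by even operators on $L^2(\cE)$. For $e \in C^{\infty}_c(G)$ and $h \in C^{\infty}_c(G/K)$, it is given by
\[
\pi^p(e\otimes h) = p^*h\, \pi_G(e).
\]
The elements $e \otimes h$ span a dense subspace of the crossed product, and have norms at most $\|e\|_{L^1}\|h\|_{\infty}$. As $L^1(G)$ and $C_0(G/K)$ are separable, we can fix a \emph{sequence} $\{e_k \otimes h_k\}_{k=1}^{\infty}$ of such elements with dense span.

\begin{definition}[Hochs--Song] \label{def G Fred}
Let $A$ and $F$ be as in Subsection \ref{sec Dirac}, with $A$ odd and equivariant. Then $A$ is \emph{$G$-Fredholm for $p$} if $(L^2(\cE), F, \pi^p)$ is a Kasparov $(C_0(G/K)\rtimes G, \C)$-cycle. Since $F$ is odd and self-adjoint, this means that
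\begin{equation} \label{eq cycle}
\pi^p(a)(1-F^2) \quad \text{and} \quad [F, \pi^p(a)]
\end{equation}
are compact for all $a \in C_0(G/K)\rtimes G$.
\end{definition}
The operators \eqref{eq cycle} depend linearly and continuously on $a$, so it suffices to check this for the elements $a = e_k \otimes h_k$.

\subsection{Deformed Dirac operators}

Let $\psi\colon M \to \kg$ be smooth, and equivariant for the adjoint action. It defines the $G$-invariant vector field $v$ by $v_m := \psi(m)^M_m$. As in \cite{HS1}, we assume that
\[
Z := \{m \in M;\ v_m = 0\}
\]
is cocompact. For a nonnegative function $f \in C^{\infty}(M)^G$, consider the odd, equivariant operators
\[
D_{f\psi} := D - ifc(v), \qquad F_f := D_{f\psi}(D_{f\psi}^2+1)^{-1/2}.
\]
Given a real-valued $\rho \in C^{\infty}(M)^G$, Hochs and Song call $f$ \emph{$\rho$-admissible} if
\[
\frac{f^2}{|df|+f+1} \geq \rho
\]
outside a cocompact set. The left hand side is at most $f$, so this implies that $f \geq \rho$ outside a cocompact set.

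\begin{theorem} \label{thm main}
For every smooth, equivariant map $p\colon M \to G/K$, there is a nonnegative function $\rho \in C^{\infty}(M)^G$ with the following property. If $f \in C^{\infty}(M)^G$ is nonnegative, and $f \geq \rho$ outside a cocompact set, then $D_{f\psi}$ is $G$-Fredholm for $p$. In particular, this is the case for all $\rho$-admissible $f$.
\end{theorem}
The last sentence is Theorem 3.12 in \cite{HS1}.

\subsection{Reduction to a local statement}

We will prove the following fact in Section \ref{sec local}. Nothing is claimed about the way the constant depends on $\varphi$ and $e$.

\begin{proposition} \label{prop local}
Let $\varphi \in C^{\infty}_c(M\setminus Z)$ and $e \in C^{\infty}_c(G)$. There is a constant $C$ such that for all $r>0$, and all nonnegative $f \in C^{\infty}(M)^G$ with $f \geq r$ on $\supp \varphi$,
\[
\bigl\|\varphi\, \pi_G(e)(1-F_f^2)\bigr\| + \bigl\|[F_f, \varphi\, \pi_G(e)]\bigr\| \leq C r^{-1/2}.
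\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm main}]
The functions $\chi_j\, p^*h_k$ have compact supports. Indeed, $Y_j = G\cdot Q$ for a compact set $Q \subset M$, and the elements $g \in G$ for which $g\cdot p(Q)$ meets $\supp h_k$ form a compact set, because $K$ is compact. Set
\[
T_{jk} := \chi_j\, p^*h_k\, \pi_G(e_k).
\]
If $Y_j \cap Z = \emptyset$, then $j$ applications of Proposition \ref{prop local} give a number $r_j > 0$ such that for all nonnegative $f \in C^{\infty}(M)^G$ with $f \geq r_j$ on $Y_j$,
\begin{equation} \label{eq small}
\|T_{jk}(1-F_f^2)\| + \|[F_f, T_{jk}]\| \leq 2^{-j} \qquad \text{for $k = 1, \ldots, j$.}
\end{equation}
For the other $j$, set $r_j := 0$. Define
\[
\rho := \sum_{l=1}^{\infty} \Bigl(\sum_{j;\ Y_j \cap Y_l \neq \emptyset} r_j\Bigr)\chi_l \quad \in C^{\infty}(M)^G.
\]
The inner sums are finite, and $\rho \geq r_j$ on $Y_j$ for all $j$.

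Now let $f$ be as in the theorem, and fix $k$. For all but finitely many $j$, we have $j \geq k$, $Y_j \cap Z = \emptyset$, and $f \geq \rho$ on $Y_j$. So by \eqref{eq small}, the series
\[
\sum_{j=1}^{\infty} T_{jk}(1-F_f^2) \quad \text{and} \quad \sum_{j=1}^{\infty} [F_f, T_{jk}]
\]
converge in norm. All their terms are compact by Lemma \ref{lem compact}, since $\pi_G(e_k)$ commutes with $F_f$. And $\sum_j \chi_j$ converges strongly to the identity, so their sums are the operators \eqref{eq cycle}, for $F = F_f$ and $a = e_k \otimes h_k$. These are therefore compact.
\end{proof}

\begin{remark}
We only commute $D_{f\psi}$ with compactly supported functions, and this matters for general $p$. The proof of Lemma 3.5 in \cite{HS1} uses boundedness of
\[
[D_{f\psi}, p^*h\, \pi_G(e)] = c(d(p^*h))\pi_G(e).
\]
That holds if $dp$ is bounded, but may fail otherwise. Let $G = \R$ act on the Euclidean plane by translations in the first coordinate, let $\cE$ be the trivial spinor bundle, and take $\psi(x,y) = y$ and $p(x,y) = x+y^2$. Choose real functions $e, h, \alpha, \beta \in C^{\infty}_c(\R)$ with $h'\cdot(e*\alpha) \neq 0$ and $\beta \neq 0$, and a constant unit spinor $\zeta$. The sections $s_n(x,y) := \alpha(x+y^2)\beta(y-n)\zeta$ all have the same norm, while
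\[
\|c(d(p^*h))\pi_G(e)s_n\|^2 = \|h'\cdot(e*\alpha)\|^2 \int_{\R} (1+4y^2)\beta(y-n)^2\, dy \to \infty.
\]
The proof above covers such maps $p$ as well.
\end{remark}

\section{Local estimates} \label{sec local}

It remains to prove Proposition \ref{prop local}. The subgroup $K$ and the map $p$ play no role in this.

\subsection{An estimate for the resolvent}

We write $1_Y$ for the indicator function of a set $Y \subset M$.

\begin{lemma} \label{lem resolvent}
Let $Y \subset M \setminus Z$ be compact, and let $e \in C^{\infty}_c(G)$. There is a constant $B$ such that for all $r>0$, all nonnegative $f \in C^{\infty}(M)^G$ with $f \geq r$ on $Y$, and all real $\mu$ with $|\mu| \geq 1$,
\[
\bigl\|1_Y \pi_G(e)(D_{f\psi}+i\mu)^{-1}\bigr\| \leq B\, (r|\mu|)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Choose a nonnegative function $\theta \in C^{\infty}_c(M)$ with $\theta|v|^2 \geq 1$ on $Y$. The endomorphism $\Phi := -ic(\theta v)$ is bounded and self-adjoint. The Clifford relations imply that
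\begin{equation} \label{eq anticomm}
D_{f\psi}\Phi + \Phi D_{f\psi} = 2f\theta|v|^2 + P,
\end{equation}
where the operator
\[
P := D\Phi + \Phi D = 2i\theta\nabla^{\cE}_v - i\sum_l c(w_l)c\bigl(\nabla^{TM}_{w_l}(\theta v)\bigr)
\]
does not depend on $f$. Write $\psi = \sum_n \psi_n X_n$, for a basis $\{X_n\}$ of $\kg$. Then $v = \sum_n \psi_n X_n^M$, so $P = 2i\sum_n \theta\psi_n \calL_{X_n} + b$, for a smooth, compactly supported endomorphism $b$. By \eqref{eq smoothing},
\[
P\pi_G(e) = 2i\sum_n \theta\psi_n\, \pi_G(L_{X_n}e) + b\, \pi_G(e),
\]
which is a bounded operator.

Let $s \in \Gamma^{\infty}_c(\cE)$, and set $u := \pi_G(e)s \in \Gamma^{\infty}_c(\cE)$. Since $D_{f\psi}$ is symmetric and commutes with $\pi_G(e)$, the equality \eqref{eq anticomm} gives
\begin{equation} \label{eq parts}
\begin{split}
2r\|1_Y u\|^2 &\leq \bigl(2f\theta|v|^2 u, u\bigr) \\
&= 2\Real\bigl(\pi_G(e)D_{f\psi}s, \Phi u\bigr) - \bigl(P\pi_G(e)s, u\bigr) \\
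&\leq B^2\bigl(\|D_{f\psi}s\| + \|s\|\bigr)\|s\|.
\end{split}
\end{equation}
Here $B^2 := 2\|\Phi\|\, \|\pi_G(e)\|^2 + \|P\pi_G(e)\|\, \|\pi_G(e)\|$ is independent of $f$, $r$ and $\mu$.

The section $\sigma := (D_{f\psi}+i\mu)s$ satisfies $\|\sigma\|^2 = \|D_{f\psi}s\|^2 + \mu^2\|s\|^2$. Hence $\|D_{f\psi}s\| \leq \|\sigma\|$ and $\|s\| \leq \|\sigma\|/|\mu| \leq \|\sigma\|$, and \eqref{eq parts} implies that
\[
r\, \bigl\|1_Y\pi_G(e)(D_{f\psi}+i\mu)^{-1}\sigma\bigr\|^2 \leq B^2\|\sigma\|^2/|\mu|.
\]
By (a) in Subsection \ref{sec Dirac}, these sections $\sigma$ are dense in $L^2(\cE)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop local}}

Let $B$ be the constant in Lemma \ref{lem resolvent} for $Y = \supp \varphi$, and let $R_{\pm}(\lambda)$ be as in Subsection \ref{sec Dirac}, for $A = D_{f\psi}$. Then
\[
\|1_Y\pi_G(e)R_{\pm}(\lambda)\| \leq B r^{-1/2}(1+\lambda^2)^{-1/4}.
\]
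Because $1-F_f^2 = R_+(0)R_-(0)$, it follows that
\[
\bigl\|\varphi\, \pi_G(e)(1-F_f^2)\bigr\| \leq \|\varphi\|_{\infty}\, B r^{-1/2}.
\]
Next, $\pi_G(e)$ commutes with $F_f$ and $R_{\pm}(\lambda)$, and $c(d\varphi) = c(d\varphi)1_Y$. So by \eqref{eq comm},
\[
\begin{split}
\bigl\|[F_f, \varphi\, \pi_G(e)]\bigr\|
&\leq \frac{1}{\pi}\sum_{\pm}\int_0^{\infty} \|R_{\pm}(\lambda)\|\, \|c(d\varphi)\|\, \|1_Y\pi_G(e)R_{\pm}(\lambda)\|\, d\lambda \\
&\leq \frac{2}{\pi}\, \|c(d\varphi)\|\, B r^{-1/2}\int_0^{\infty}(1+\lambda^2)^{-3/4}\, d\lambda.
\end{split}
\]
The last integral is finite. This proves Proposition \ref{prop local}, and completes the proof of Theorem \ref{thm main}. \hfill $\square$

\end{document}
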